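\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\ff}{{\mathcal F}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\km}{k_{\max}}
\DeclareMathOperator{\E}{\mathrm E}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\title{The rainbow Erd\H os Matching Conjecture for different uniformities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\ff_i$ be a family of $k_i$-subsets of $[n]$, $i=1,\ldots,s+1$, and suppose that one cannot choose pairwise disjoint sets, one from each family. We prove that $|\ff_i|\le\binom n{k_i}-\binom{n-s}{k_i}$ for some $i$, provided that $n\ge(1+o(1))\sum_i(k_i+1)$, where $o(1)\to0$ as $\max_ik_i/n\to0$. The leading constant is optimal. For $n\ge\sum_i(4k_i-3)$ the same bound holds with no further assumption. In earlier results with this bound, the range of $n$ was governed by the largest uniformity rather than the average one. The main tool is a lower bound for the distribution function of a sum of independent identically distributed random variables that treats all numbers of summands at once.
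\end{abstract}
\maketitle

\section{Introduction}
We write $[n]=\{1,\ldots,n\}$, and $\binom Xk$ for the collection of $k$-subsets of $X$. A \emph{rainbow matching} for families $\ff_1,\ldots,\ff_{s+1}$ is a choice of pairwise disjoint sets $F_i\in\ff_i$. Families without a rainbow matching are \emph{cross-dependent}. The basic example is
$$\aaa_k:=\Big\{F\in\binom{[n]}k:F\cap[s]\ne\emptyset\Big\},\qquad|\aaa_k|=\binom nk-\binom{n-s}k.$$
The following conjecture is due to Aharoni and Howard \cite{AH} and to Huang, Loh and Sudakov \cite{HLS}. When all the families coincide, it is the Erd\H os Matching Conjecture \cite{E}, or EMC.

\begin{conj}\label{c1}
If $n\ge(s+1)k$ and $\ff_1,\ldots,\ff_{s+1}\subset\binom{[n]}k$ are cross-dependent, then $\min_i|\ff_i|\le\max\big\{|\aaa_k|,\binom{(s+1)k-1}k\big\}$.
\end{conj}

Conjecture~\ref{c1} was proved for $n>3k^2(s+1)$ in \cite{HLS}, for $n\ge Csk\log(s+1)$ by Frankl and Kupavskii \cite{FK20}, and for $n>2(s+1)k$, $s>s_0(k)$ by Lu, Wang and Yu \cite{LWY}. Kupavskii \cite{Ku} proved it for $n>3e(s+1)k$ and $s>10^7$. In 2026 the EMC was established for fixed $k$ and large $s$ by Chi, Sun and Wang \cite{CSW}, following Cao, Liu and Zhang \cite{CLZ}, and then for all large $n$ by Iarovikova et al.\ \cite{I}. Independently of \cite{I}, Ling \cite{L} proved Conjecture~\ref{c1} whenever $k+s$ exceeds an absolute constant.

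Much less is known when the families have different uniformities, $\ff_i\subset\binom{[n]}{k_i}$. Put $\km:=\max_ik_i$. The families $\aaa_{k_1},\ldots,\aaa_{k_{s+1}}$ are still cross-dependent, and the obvious requirement on the ground set is only $n\ge\sum_ik_i$. Under this requirement, it is shown in \cite{HLS} that cross-dependent families satisfy $|\ff_i|\le s\binom{n-1}{k_i-1}$ for some $i$. This bound is not sharp, and it says nothing once some $k_i\ge n/s$. Keevash, Lifshitz, Long and Minzer \cite{KLLM} obtained the sharp bound $|\aaa_{k_i}|$ for $n\ge Cs\km$. By passing to upper shadows, one deduces it from \cite{L} for $n\ge(s+1)(\km+1)$ and large $\km+s$. These ranges charge every family for the largest uniformity.

We show that the sum of the uniformities is the relevant quantity.

\begin{thm}\label{main}
Let $s,k_1,\ldots,k_{s+1}$ be positive integers, and suppose that one of the following holds:
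$$\text{\rm(a)}\quad n\ge\sum_{i=1}^{s+1}(4k_i-3);\qquad\qquad\text{\rm(b)}\quad n\ge\sum_{i=1}^{s+1}(k_i+1)+100\,n^{39/40}\km^{1/40}.$$
If $\ff_i\subset\binom{[n]}{k_i}$, $i\in[s+1]$, are cross-dependent, then
$$|\ff_i|<\binom n{k_i}-\binom{n-s}{k_i}\qquad\text{for some }i,$$
unless there is an $s$-set $S$ such that each $\ff_i$ consists of all $k_i$-sets meeting $S$.
\end{thm}

\noindent{\bf Remark.} If $\km=o(n)$, then (b) reads $n\ge(1+o(1))\sum_i(k_i+1)$. The factor $1$ cannot be lowered, since complete families are cross-dependent for $n<\sum_ik_i$. Also, $k_i+1$ cannot be replaced by $k_i+c$ with $c<1/2$, because $\binom{2s+1}2>|\aaa_2|$ for $n\le5s/2$. For equal uniformities, (a) removes the restriction on $s$ from the theorem of \cite{Ku} and replaces $3e$ by $4$, while (b) replaces $3ek$ by $(1+o(1))(k+1)$ as $s\to\infty$. For equal uniformities and large $k+s$ the theorem of \cite{L} is stronger than ours, and we do not settle the remaining cases of Conjecture~\ref{c1}. On the other hand, Theorem~\ref{main} applies even when $s$ and $\km$ are both of order $n$, where the earlier sharp results do not. We have not optimized the constants.

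\section{Sketch of the proof}
We shift the families and order them by their \emph{excess}, the suitably normalized number of sets that avoid $[s]$. If every excess is small, we use an averaging argument modelled on the treatment of families close to $\aaa_k$ in \cite{FK22,Ku}. Otherwise we take the largest $r$ for which $r$ families have excess at least a small multiple of $r$. Each of the other families can be given its own element of $[s]$, and its link at that element is dense. Under (a), or when $r$ is small, we can then choose the sets for all the families separately.

When $r$ is large, we find a fractional solution with a small reserve and round it at random. By duality, we are given nonnegative prices on the ground set and must find a cheap set in every family. This connection with sums of random variables goes back to Alon et al.\ \cite{A}. It is used in \cite{CLZ,CSW,I}, and separation followed by independent rounding is used for rainbow matchings in \cite[Sections 2.4 and 3.1]{L}.

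For equal uniformities one needs to bound a single quantile of the price of a random set. Here we must bound a different quantile for each $k_i$, and the bounds must add up correctly whatever the $k_i$ are. Theorem~\ref{sums} below gives a bound that is an \emph{affine} function of $k_i$. This is the main new ingredient.

\section{Proof of Theorem~\ref{main}}
Put $t:=s+1$. Throughout, $\ff_1,\ldots,\ff_t$ are cross-dependent and $|\ff_i|\ge|\aaa_{k_i}|$ for all $i$. Both (a) and (b) imply $n\ge\sum_ik_i$.

A family is \emph{shifted} if it is closed under replacing an element of a set by a smaller element outside that set. Applying the same elementary shift to all the families preserves their sizes and cross-dependence, and finitely many shifts make them shifted \cite{F,HLS}.

\begin{prop}
It suffices to prove that $\ff_i=\aaa_{k_i}$ for all $i$ when the families are shifted.
\end{prop}
\begin{proof}
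Suppose that after a shift involving the elements $a,b$, every family consists of all sets meeting an $s$-set $S$. We show that the families had this form before the shift as well. Nothing has changed unless exactly one of $a,b$ lies in $S$. In that case put $S':=S\setminus\{a,b\}$ and $R:=[n]\setminus(S'\cup\{a,b\})$. Before the shift, $\ff_i$ contained all sets that meet $S'$ or contain both $a$ and $b$, and no subset of $R$. For each $T\in\binom R{k_i-1}$ it contained exactly one of $T\cup\{a\}$ and $T\cup\{b\}$. Colour the pair $(i,T)$ by $a$ or $b$ accordingly.

If $i\ne j$ and $T\cap T'=\emptyset$, then $(i,T)$ and $(j,T')$ have the same colour. Otherwise we could give the elements of $S'$ to the other $s-1$ families and complete a rainbow matching arbitrarily. The bipartite disjointness graph between $\binom R{k_i-1}$ and $\binom R{k_j-1}$ is connected, since $|R|=n-t>k_i+k_j-2$ or $k_i=k_j=1$. Hence all pairs have the same colour, as required.
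\end{proof}

From now on the families are shifted. For a set $E$, put $h_E(x):=|E\cap[x]|$. The next two lemmas are standard; for the first, see e.g.\ \cite[Lemma 2.1]{L}.

\begin{lem}\label{prefix}
There are no sets $E_i\in\ff_i$, $i\in[t]$, with $\sum_ih_{E_i}(x)\le x$ for all $x\in[n]$.
\end{lem}
\begin{proof}
Given such sets, list all their elements, with multiplicities, in nondecreasing order. The $j$-th entry is at least $j$. Replacing it by $j$ produces a rainbow matching, by shiftedness.
\end{proof}

\begin{lem}\label{env}
Let $S\in\binom{[M]}k$ be uniformly random, let $K\ge0$ be an integer, and let $\rho>0$. Then
$$\Pr\big[h_S(x)>K+\rho x\text{ for some }x\in[M]\big]\le\rho^{-K-1}\Pr\big[[K+1]\subset S\big]\le\Big(\frac k{\rho M}\Big)^{K+1}.$$
\end{lem}
\begin{proof}
We may assume that $k>K$. Reveal $S$ from right to left. The conditional probabilities $\binom{h_S(x)}{K+1}\big/\binom x{K+1}$ of the event $[K+1]\subset S$, for $x=M,\ldots,K+1$, form a martingale. If $h_S(x)>K+\rho x$, then $(h_S(x)-j)/(x-j)>\rho$ for $0\le j\le K$, so the martingale exceeds $\rho^{K+1}$. Apply Doob's maximal inequality.
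\end{proof}

Put $Y:=[t,n]$ and $m:=|Y|=n-s$, and let
$$\sigma_i:=\frac{k_i-1}m,\qquad\sigma:=\sum_i\sigma_i,\qquad e_i:=\Big|\ff_i\cap\binom Y{k_i}\Big|\Big/\binom m{k_i-1}.$$
We call $e_i$ the \emph{excess} of $\ff_i$ and order the families so that $e_1\ge\ldots\ge e_t$. If $e_1=0$, then $\ff_i=\aaa_{k_i}$ for all $i$. So we assume that $e_1>0$ and look for a contradiction.

Since $|\ff_i|\ge|\aaa_{k_i}|$, we have
\begin{equation}\label{miss}|\aaa_{k_i}\setminus\ff_i|\le e_i\binom m{k_i-1}.\end{equation}
For $j\in[s]$, let $g_{ij}$ be the proportion of sets $T\in\binom Y{k_i-1}$ with $T\cup\{j\}\notin\ff_i$. By shiftedness, $g_{ij}$ is nondecreasing in $j$. Thus \eqref{miss} gives
\begin{equation}\label{links}\sum_{j=1}^sg_{ij}\le e_i\qquad\text{and}\qquad g_{i,t-d}\le\frac{e_i}d\quad(d\in[s]).\end{equation}

\subsection{The case of small excess}
\begin{lem}\label{small}
If $\sigma_1\le(1-\sigma)^2$, then $e_1\ge(1-\sigma)^4$.
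\end{lem}
\begin{proof}
Suppose that $e_1<(1-\sigma)^4$. Partition $Y$ uniformly at random into sets $T_i$ of size $k_i-1$, $i\in[2,t]$, and a set $Z$ of size $z=(1-\sigma)m+k_1-1\ge k_1$. Independently, take a random bijection $\pi:[2,t]\to[s]$. By \eqref{links}, the probability that $T_i\cup\{\pi(i)\}\notin\ff_i$ for some $i\ge2$ is at most $\frac1s\sum_{i\ge2}e_i\le e_1$. To find a rainbow matching, it is enough to show that $Z$ contains a member of $\ff':=\ff_1\cap\binom Y{k_1}$ with probability greater than $e_1$.

Let $j\in[k_1]$ be minimal with $|\ff'|\ge\binom{m-j}{k_1-j}$. By the Kruskal--Katona theorem \cite{Ka,Kr}, applied to complements, the probability in question is at least
$$\binom{m-j}{z-j}\Big/\binom mz\ge\Big(\frac{z-k_1+1}m\Big)^j=(1-\sigma)^j.$$
This exceeds $e_1$ if $j\le4$. If $j\ge5$, then the minimality of $j$ gives
$$e_1<\binom{m-j+2}{k_1-j+1}\Big/\binom m{k_1-1}\le\sigma_1^{j-2}\le(1-\sigma)^j.\qedhere$$
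\end{proof}

\subsection{Choosing the sets separately}
Let $0<\eta\le1/4$ satisfy $e_1>\eta$, and put $r:=\max\{i:e_i>\eta i\}$. Then $e_i\le\eta i$ for $i>r$, and
\begin{equation}\label{dens}\Big|\ff_i\cap\binom Y{k_i}\Big|\Big/\binom m{k_i}>\frac{\eta rk_i}{m-k_i+1}\qquad\text{for }i\le r.\end{equation}

\begin{lem}\label{sep}
Put $\sigma':=\sum_{i\le r}\sigma_i$. Then $\sqrt{\sigma'/\eta}+(\sigma-\sigma')/(1-2\eta)\ge1$.
\end{lem}
\begin{proof}
Suppose not. For $i\le r$ put $\rho_i:=\sqrt{\sigma_i/(\eta r)}$. We claim that some $E_i\in\ff_i\cap\binom Y{k_i}$ satisfies $h_{E_i}(s+x)\le1+\rho_ix$ for all $x\in[m]$. This is clear for $k_i=1$. For $k_i\ge2$, Lemma~\ref{env} with $K=1$ shows that the proportion of sets in $\binom Y{k_i}$ violating this condition is at most
$$\rho_i^{-2}\frac{k_i(k_i-1)}{m(m-1)}=\frac{\eta rk_i}{m-1},$$
and the claim follows from \eqref{dens}. By the Cauchy--Schwarz inequality, $\sum_{i\le r}\rho_i\le\sqrt{\sigma'/\eta}$.

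For $i>r$ choose $\rho_i>\sigma_i/(1-2\eta)$ in such a way that $\sum_{i=1}^t\rho_i<1$. By \eqref{links}, $g_{i,t+1-i}\le\eta i/(i-1)\le2\eta$. So Lemma~\ref{env} with $K=0$ provides $T_i\subset Y$ with $E_i:=T_i\cup\{t+1-i\}\in\ff_i$ and $h_{T_i}(s+x)\le\rho_ix$ for all $x\in[m]$.

The sets $E_i$ are pairwise disjoint on $[s]$. For $x\ge1$ we have $\sum_ih_{E_i}(s+x)<t+x$, so this sum is at most $s+x$. This contradicts Lemma~\ref{prefix}.
\end{proof}

We can now finish the proof under (a), which gives $\sigma<1/4$. By Lemma~\ref{small}, $e_1>1/4$, so we may take $\eta=1/4$. But
$$2\sqrt{\sigma'}+2(\sigma-\sigma')<1-2\big(\sqrt{\sigma'}-\tfrac12\big)^2\le1,$$
which contradicts Lemma~\ref{sep}.

\subsection{An inequality for sums of random variables}
This subsection is independent of the families and of the notation introduced for them.

\begin{thm}\label{sums}
Let $W$ take finitely many values in $[0,1]$, with $\Pr[W<1]>0$. Define $\beta$ and $q$ by
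$$\beta:=\frac{\E[W(1-W)]}{\E[1-W]},\qquad1-q:=\frac{(\E[1-W])^2}{\E[(1-W)^2]}.$$
Then $\E W=q+(1-q)\beta$ and $\Pr[W=1]\le q$. Let $S_k$ be the sum of $k\ge0$ independent copies of $W$, and let $\mathcal E$ be the event that all the copies are smaller than $1$. Then, for $0<\tau\le1$,
\begin{align}
\Pr[\mathcal E\text{ and }S_k<1+k\beta]&\ge(1-q)^k,\label{s1}\\
\Pr[\mathcal E\text{ and }S_k\le(1+\tau)k\beta]&\ge(\tau/2)^2(1-q)^k.\label{s2}
\end{align}
\end{thm}

We deduce \eqref{s1} from a comparison with beta distributions. Comparison with a two-point law having the same two moments is classical (see \cite{B}). Dirichlet averages appear in the work of Vlassis and Thomas \cite{VT}, and a method of moving a cap was used for Samuels' inequality by Han and Nie \cite{HN}.

For real $j,l$ with $j+l>0$ and $w\in[0,1)$, let $B(j,l;w)$ be the probability that a $\mathrm{Beta}(j,l)$ variable exceeds $w$. We put $B=0$ if $j\le0$, and $B=1$ if $l\le0$.

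\begin{lem}\label{beta}
Let $W$ take finitely many values in $[0,a]$, with $\Pr[W<a]>0$. Define $\beta\in[0,a)$ and $q\in[0,1)$ by
$$a-\beta=\frac{\E[(a-W)^2]}{\E[a-W]},\qquad1-q=\frac{(\E[a-W])^2}{\E[(a-W)^2]}.$$
Then, for every $k\ge0$ and every real $\theta$,
$$\Pr[S_k<\theta]\ge B(j,l;q),\qquad\text{where }\ j=\frac{\theta-(k+1)\beta}{a-\beta},\quad l=k+1-j.$$
\end{lem}
\begin{proof}
We use induction on the number of values of $W$. If $W$ is constant, then $W=\beta$, and $j>0$ implies $\theta>k\beta$, so the bound holds. Let $W$ be nonconstant, with mean $\mu$ and variance $v$.

\emph{Step 1: the bound is nonincreasing in $a$.} The law with mass $q$ at $a$ and mass $1-q$ at $\beta$ has mean $\mu$ and variance $v$. Hence $(a-\mu)(\mu-\beta)=v$, and $\beta$ increases with $a$. Put
$$M_a(z):=qe^{z(a-\mu)}+(1-q)e^{z(\beta-\mu)}.$$
The substitution $w=qe^{z(a-\beta)}/(1-q+qe^{z(a-\beta)})$ in the beta integral gives
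$$B(j,l;q)=\frac1{1+I_-/I_+},\qquad I_\pm:=\int_{\pm z>0}e^{z(\theta-(k+1)\mu)}M_a(z)^{-k-1}\,dz.$$
This remains valid for $j\le0$, where only $I_-$ is infinite, and for $l\le0$, where only $I_+$ is infinite.

Quadratic interpolation shows that $M_a(z)=1+v\Delta$, where $\Delta$ is the second divided difference of $x\mapsto e^{zx}$ at the nodes $\beta-\mu$, $0$, $a-\mu$. Here $2\Delta$ is the average of $z^2e^{zx}$ over uniformly distributed convex combinations $x$ of the nodes. The nodes are nondecreasing in $a$. So $M_a(z)$ increases with $a$ for $z>0$ and decreases with $a$ for $z<0$. Thus $I_+$ is nonincreasing and $I_-$ is nondecreasing in $a$, which proves the claim. We may therefore assume that $a=\max W$.

\emph{Step 2: removing the largest value.} Put $\pi_0:=\Pr[W=a]$, and let $W'$ be $W$ conditioned on $W<a$. With the same $a$, the variable $W'$ has the same $\beta$, and its parameter $q'$ satisfies $1-q=(1-\pi_0)(1-q')$. For $0\le\pi\le\pi_0$ put
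$$f(\pi):=\E B(j-J,l;w),\qquad\text{where }J\sim\mathrm{Bin}(k,\pi)\text{ and }1-w=\frac{1-q}{1-\pi}.$$
Condition on the number of copies of $W$ that equal $a$, and apply the induction hypothesis to $W'$. This gives $\Pr[S_k<\theta]\ge f(\pi_0)$. Since $f(0)=B(j,l;q)$, it remains to show that $f$ is nondecreasing.

If $l\le0$, then $f=1$, so let $l>0$. Write $p_{i,l}$ for the $\mathrm{Beta}(i,l)$ density, with $p_{i,l}=0$ for $i\le0$. For $0<\pi<\pi_0$, differentiation gives
$$(1-\pi)f'(\pi)=\E\Big[(1-w)p_{i,l}(w)-(i+l-1)\big(B(i,l;w)-B(i-1,l;w)\big)\Big],\qquad i:=j-J.$$
The expression in brackets vanishes for $i\le0$. It also vanishes for $i>1$, by the usual recurrence for the incomplete beta function. For $0<i\le1$, the function $x^{i-1}$ is nonincreasing, and so $B(i,l;w)\le(1-w)p_{i,l}(w)/l$. As $0\le i+l-1\le l$ and $B(i-1,l;w)=0$, the expression is nonnegative in this case too.
\end{proof}

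\begin{proof}[Proof of Theorem~\ref{sums}]
The identity for $\E W$ is $(1-q)(1-\beta)=\E[1-W]$. Let $W'$ be $W$ conditioned on $W<1$. It has the same $\beta$, and its parameter $q'\ge0$ satisfies $1-q=\Pr[W<1](1-q')$. In particular $\Pr[W=1]\le q$. Apply Lemma~\ref{beta} to $W'$ with $a=1$ and $\theta=1+k\beta$. Then $j=1$ and $B(1,k;q')=(1-q')^k$. Multiplying by $\Pr[\mathcal E]=\Pr[W<1]^k$ gives \eqref{s1}.

For \eqref{s2}, let $Q$ be the measure with density $\prod_{i\le k}\big((1-W_i)/\E[1-W]\big)$, where $W_i$ are the copies of $W$. Under $Q$, the event $\mathcal E$ holds almost surely and $S_k$ has mean $k\beta$. By Markov's inequality, the event in \eqref{s2} has $Q$-measure at least $\tau/2$. The density of $Q$ has second moment $(1-q)^{-k}$, so the Cauchy--Schwarz inequality gives \eqref{s2}.
\end{proof}

\subsection{The main step: a fractional solution}
Assume (b), and put
$$\tau:=(\km/n)^{1/40},\quad\eps:=100\tau,\quad\eta:=\tau^5,\quad\gamma:=\tau^7,\quad K:=\lceil\tau^{-2}\rceil.$$
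Then $\sum_i(k_i+1)\le(1-\eps)n$ and $\tau<1/100$. Consequently $m\ge n/2$, $\sigma\le1-\eps$ and $\sigma_i\le2\tau^{40}$. Lemma~\ref{small} gives $e_1\ge\eps^4>\eta$, so $r$ is defined. Since $\sigma/(1-2\eta)<1-\eps/2$, Lemma~\ref{sep} gives $2r\tau^{40}\ge\sigma'\ge\eta\eps^2/4$. Therefore
\begin{equation}\label{rbig}r\ge\tau^{-33}.\end{equation}

Let $V:=[t-r+1,n]$ and $N:=|V|$. We identify $V$ with $[N]$, preserving the order. Unless stated otherwise, positions and the functions $h_E$ now refer to this identification. In particular $Y=[r,N]$. We have
\begin{equation}\label{room}r+\sum_ik_i\le(1-\eps)N,\qquad r\le N/2,\qquad\km\le2\tau^{40}N.\end{equation}
Put $\lambda_i:=k_ir/N$. Call an index $i$ \emph{active} if $i\le r$. Call an index $i>r$ \emph{large} if $\lambda_i\ge1/\tau$, and \emph{passive} otherwise. As $\sum_i\lambda_i\le r$, the number $b$ of large indices is at most $\tau r$.

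For active or large $i$, put $\hh_i:=\ff_i\cap\binom V{k_i}$. Call a set $E\in\binom V{k_i}$ \emph{tame} for $i$ if
$$h_E(x)\le K+\rho_ix\ \text{ for all }x\in[N],\qquad\text{where }\rho_i:=(1+\tau)\frac{k_i}N+\frac\tau r.$$
For passive $i$, let $\hh_i$ consist of the sets $T\in\binom V{k_i-1}$ that form a member of $\ff_i$ together with the original element $t+1-i$. This element lies outside $V$. Call $T\in\binom V{k_i-1}$ \emph{tame} for $i$ if
$$h_T(x)\le\rho_ix\ \text{ for all }x\in[N],\qquad\text{where }\rho_i:=(1+\tau)\frac{k_i}N.$$
By \eqref{room},
\begin{equation}\label{rho}\sum_i\rho_i\le1-\eps+3\tau\le1-\eps/2.\end{equation}

By Lemma~\ref{env}, for passive $i$ a random $(k_i-1)$-subset of $V$ is tame with probability at least $\tau/2$. For active or large $i$, a random $k_i$-subset of $V$ fails to be tame with probability at most
\begin{equation}\label{wild}\Big(\frac{k_i}{\rho_iN}\Big)^{K+1}\le\min\Big\{\frac{\lambda_i}\tau,1\Big\}(1+\tau)^{-K}\le\tau^8\min\{\lambda_i,1\}.\end{equation}
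Here we used $(1+\tau)^K\ge2^{1/\tau}\ge\tau^{-9}$. The same bound holds for a random $k_i$-subset of $Y$: apply Lemma~\ref{env} on $Y$ with $\rho=\rho_iN/m$, and note that $(x-r+1)/m\le x/N$.

Put $D:=\lceil\gamma r\rceil$ and $c_x:=\max\{x+b-D,0\}$.

\begin{lem}\label{dual}
For any positive $u_1,\ldots,u_N$ there are tame sets $E_i\in\hh_i$, $i\in[t]$, such that
\begin{equation}\label{goal}\sum_i\sum_xu_xh_{E_i}(x)\le\sum_xu_xc_x.\end{equation}
\end{lem}
\begin{proof}
Put $y_x:=u_x+\ldots+u_N$ and $y(E):=\sum_{x\in E}y_x$. The left side of \eqref{goal} is $\sum_iy(E_i)$.

\emph{Normalization.} Let $U$ be uniform on $[N']$, where $N':=N-\km$. For $\alpha>y_{N'}$, consider the parameter $q$ that Theorem~\ref{sums} assigns to $\min\{y_U/\alpha,1\}$. It is continuous in $\alpha$, equals $1-1/N'$ when $\alpha$ is close to $y_{N'}$, and tends to $0$ as $\alpha\to\infty$. So for some $\alpha$ it equals
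$$q=(1-2\gamma)r/N.$$
Rescale the $u_x$ so that $\alpha=1$. Put $y_x^*:=\min\{y_x,1\}$ and $W:=y_U^*$, and let $\beta$ be as in Theorem~\ref{sums}.

\emph{The right side of \eqref{goal}.} Take $b$ copies of $y_1$ followed by $y_1,\ldots,y_N$, and delete the first $D$ terms. The right side is the sum of the remaining terms. It is therefore at least
$$by_1^*+N'\E W-D=by_1^*+N'q+N'(1-q)\beta-D.$$
By \eqref{room}, $N'q\ge(1-3\gamma)r$ and $N'(1-q)\ge N'-r\ge\sum_ik_i+99\tau N$. Moreover, $\beta\ge(1-y_1^*)\E W\ge(1-y_1^*)q$, whence $b(1-y_1^*)\le\tau r\beta/q\le2\tau\beta N$. Since $D\le2\gamma r$, we obtain
\begin{equation}\label{supply}\sum_xu_xc_x\ge r+b+\beta\sum_ik_i+97\tau\beta N-5\gamma r.\end{equation}

\emph{Two facts about random sets.} Let $S\in\binom{[N]}k$ be uniformly random, with $k\le\km$. When its elements are drawn one at a time, the rank of each among the unused elements is uniform on an interval containing $[N']$. Thus they can be coupled with $k$ independent copies of $U$ so that each element is at least the corresponding copy. As $y$ is decreasing, \eqref{s1} and \eqref{s2} give
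\begin{equation}\label{cheap}\Pr[y(S)\le1+k\beta]\ge(1-q)^k,\qquad\Pr[y(S)\le(1+\tau)k\beta]\ge(\tau/2)^2(1-q)^k.\end{equation}

Next, pointwise comparison of the functions $h_S$ makes $\binom{[N]}k$ a distributive lattice. Tameness and any event of the form $y(S)\le\theta$ are both preserved when $h_S$ decreases. By the FKG inequality \cite{FKG}, these two events are nonnegatively correlated.

\emph{Active and large indices.} At most $\binom m{k_i}$ sets are missing from $\ff_i$. Since $(r-1)/N\ge q+\gamma r/N$, the proportion of $\binom V{k_i}$ missing from $\hh_i$ is at most
$$\Big(1-\frac{r-1}N\Big)^{k_i}\le(1-q)^{k_i}e^{-\gamma\lambda_i}<(1-q)^{k_i}\big(1-\tau^8\min\{\lambda_i,1\}\big).$$
By \eqref{wild}, \eqref{cheap} and the FKG inequality, there is a tame $E_i\in\hh_i$ with $y(E_i)\le1+\beta k_i$.

\emph{Passive indices.} In this paragraph $[s]$ and its elements have their original meaning. A tame set $T$ has at most $\rho_ir<2/\tau$ elements in $[s]$. Suppose that $T\notin\hh_i$. By shiftedness, $T\cup\{j\}\in\aaa_{k_i}\setminus\ff_i$ for every $j\in[t+1-i,s]\setminus T$. By \eqref{rbig}, there are at least $i-1-2/\tau\ge i/3$ such $j$. Each resulting set arises from at most $3/\tau$ pairs $(T,j)$. So \eqref{miss} and $e_i\le\eta i$ show that at most $\frac{9\eta}\tau\binom m{k_i-1}$ tame sets lie outside $\hh_i$. Their proportion in $\binom V{k_i-1}$ is at most
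$$9\tau^4(1-q)^{k_i-1}<(\tau/2)^3(1-q)^{k_i-1}.$$
By \eqref{cheap} and the FKG inequality, there is a tame $E_i\in\hh_i$ with $y(E_i)\le(1+\tau)\beta k_i$.

Summing over all indices, we get
\begin{equation}\label{demand}\sum_iy(E_i)\le r+b+\beta\sum_ik_i+\tau\beta N.\end{equation}
If $\beta N\ge\tau^6r$, then \eqref{supply} and \eqref{demand} prove the lemma.

\emph{The case $\beta N<\tau^6r$.} Here we use the excess of the active families to choose cheaper sets for them. As $\Pr[W=1]\le q$ and $qN'\le r-1$, we have $y_x<1$ for $x\ge r$. We claim that
$$\sum_{x=r}^{N'}y_x\le3\beta N.$$
Note that $\sum_{x\le N'}y_x^*(1-y_x^*)\le\beta N$. This gives the claim if $y_r\le1/2$. If $y_r>1/2$, it gives $\sum_{x<r}y_x^*\ge r-1-2\beta N$, and the claim follows from $\sum_{x\le N'}y_x^*=N'\E W\le r-1+\beta N$.

Since $y$ is decreasing and $N'-r\ge3N/7$, the average of $y$ over $Y$ is at most $7\beta$. Let $i$ be active and let $S\in\binom Y{k_i}$ be uniformly random. Then $\E y(S)\le7\beta k_i<7\tau\eta\lambda_i$. By Markov's inequality and \eqref{wild}, the probability that $y(S)>1/2$ or $S$ is not tame is at most $(14\tau\eta+\tau^8)\lambda_i<\eta\lambda_i$. On the other hand, \eqref{dens} gives $\Pr[S\in\hh_i]>\eta\lambda_i$. Thus we can choose a tame $E_i\in\hh_i$ with $y(E_i)\le1/2$. This lowers the right side of \eqref{demand} by $r/2>5\gamma r$, and \eqref{goal} follows from \eqref{supply}.
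\end{proof}

\subsection{Concluding the proof: rounding}
For each $i$ there is a random tame set $E_i\in\hh_i$ such that
$$X(x):=\sum_ih_{E_i}(x)\qquad\text{satisfies}\qquad\E X(x)\le c_x\ \text{ for all }x\in[N].$$
Indeed, the possible vectors of expectations form a nonempty polytope. If it missed the set $\{v:v_x\le c_x\text{ for all }x\}$, then some nonnegative vector $u$ would strictly separate the two. After a small perturbation $u$ would be positive, contradicting Lemma~\ref{dual}.

Take the sets $E_i$ independent. We show that, with positive probability,
\begin{equation}\label{final}X(x)\le x+b\qquad\text{for all }x\in[N].\end{equation}
For $x\ge\tau^{-3}r$ this always holds, because tameness and \eqref{rho} give
$$X(x)\le K(r+b)+(1-\eps/2)x\le4\tau^{-2}r+(1-50\tau)x\le x.$$

Let $x\le x_0:=\min\{N,\lfloor\tau^{-3}r\rfloor\}$. We have $\rho_i\le4\tau^{40}+\tau/r$. So, by tameness and \eqref{rbig}, each summand of $X(x)$ is at most $3\tau^{-2}+4\tau^{37}r\le4\tau^{31}r$. Therefore
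$$\operatorname{Var}X(x)\le4\tau^{31}r\cdot\E X(x)\le8\tau^{28}r^2,$$
and Chebyshev's inequality gives $\Pr[X(x)>c_x+D/2]\le32\tau^{14}$.

Mark $x_0$ and the multiples of $\lfloor D/2\rfloor$ in $[x_0]$. There are at most $4\tau^{-10}$ marked points, and $128\tau^4<1$. So we can fix an outcome of positive probability in which $X(x')\le c_{x'}+D/2$ at every marked point $x'$. If $c_x=0$, then $X(x)=0$. Otherwise, take a marked point $x'\in[x,x+D/2]$. Then
$$X(x)\le X(x')\le x'+b-D/2\le x+b.$$
This proves \eqref{final}.

Return to the original labels, and add the element $t+1-i$ to $E_i$ for each passive $i$. Now $E_i\in\ff_i$ for all $i$. The added elements are $t-r-b$ distinct elements of $[t-r]$, and no other elements of $[t-r]$ are used. By \eqref{final}, the sets contain in total at most $(t-r-b)+(x+b)$ elements of $[t-r+x]$, for every $x\in[N]$. This contradicts Lemma~\ref{prefix} and completes the proof of Theorem~\ref{main}.\qed

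\section{Concluding remarks}
Inequality \eqref{s1} contains the identically distributed case of Feige's conjecture, which was recently proved by Fu et al.\ \cite{Fu} and by Nie and Wei \cite{NW}. Let $W_0\ge0$ have mean $1$ and take finitely many values. Choose $\alpha$ so that $W=\min\{W_0/\alpha,1\}$ has $q=1/(k+1)$. Then $\alpha(1+k\beta)=(k+1)\alpha\E W\le k+1$. Hence the sum of $k$ independent copies of $W_0$ is smaller than $k+1$ with probability at least $(k/(k+1))^k$. (If no such $\alpha$ exists, then $W_0$ takes its minimum with probability at least $k/(k+1)$, and the bound is immediate.) Our application needs more than this, namely that one pair $\alpha,\beta$ works for all $k$ simultaneously.

Theorem~\ref{main} falls short of the following statement, which we were unable to prove or disprove.

\begin{conj}
If $n\ge\sum_{i=1}^{s+1}(k_i+1)$ and $\ff_i\subset\binom{[n]}{k_i}$, $i\in[s+1]$, are cross-dependent, then $|\ff_i|\le|\aaa_{k_i}|$ for some $i$.
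\end{conj}

We have proved it up to a factor of $4$ in $n$ for all parameters, and up to a factor of $1+o(1)$ when $\km=o(n)$. If some $k_i$ is a fixed proportion of $n$, then a single set $E_i$ can change $X(x)$ by more than the reserve $D$, so our rounding argument no longer applies.

\end{document}
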